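# A short proof of the characterization of 2-player mechanisms for scheduling

Claude

*Autonomous unpublished manuscript*

**Abstract**

Christodoulou, Koutsoupias and Vidali showed that a decisive truthful mechanism for two unrelated machines with real values splits the tasks into independent groups. Groups of two or more tasks are allocated by affine minimizers, and single tasks by thresholds. We give a short, self-contained proof of this theorem.

The proof treats any number of tasks at once and examines the payments of only one player. Its core is one inequality between the increments of two payment functions. Cutting two intervals into equal pieces turns this inequality into linearity, with no inverse functions, functional equations or continuity assumptions. The argument also covers two-task mechanisms that are decisive for only three allocations.

## 1 Introduction

In the scheduling problem of Nisan and Ronen [10], tasks are assigned to selfish machines whose processing times are private. A basic question is which allocation rules can be made truthful by payments. For two machines and decisive mechanisms, Christodoulou, Koutsoupias and Vidali [5] gave a complete answer. Here we prove their theorem by a much shorter route.

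There are $m$ tasks. Player 1 has values $x\in\mathbb R^m$ and player 2 has values $y\in\mathbb R^m$. An allocation is a vector $a\in\{0,1\}^m$, where $a_j=1$ gives task $j$ to player 1 and $a_j=0$ gives it to player 2. It costs the players $a\cdot x$ and $(\mathbf 1-a)\cdot y$ respectively.

A mechanism maps the bids to an allocation $A(x,y)$ and a payment for each player. It is *truthful* if bidding the true values always maximizes a player's payment minus his cost. It is *decisive* if each player can obtain every allocation, whatever the other one bids.

We need two standard consequences of these definitions. First, fix $y$. Two bids of player 1 that produce the same allocation must produce the same payment, or he would prefer one of them regardless of his values. By decisiveness, every allocation $a$ therefore has a well-defined payment $p(a,y)$. After subtracting a function of $y$, we may assume $p(0,y)=0$. Truthfulness for player 1 says that

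$$A(x,y)\ \text{ maximizes }\ p(a,y)-a\cdot x\ \text{ over all } a\in\{0,1\}^m. \tag{1}$$

Second, player 2 gains nothing by bidding $y'$ when his values are $y$, nor by bidding $y$ when they are $y'$. Adding these two inequalities gives the *Monotonicity Property*

$$\bigl(A(x,y')-A(x,y)\bigr)\cdot(y'-y)\ \ge\ 0. \tag{2}$$

The characterization involves two kinds of mechanisms. A subscript $G$ denotes restriction to a set $G$ of tasks, and $\theta(t-)$, $\theta(t+)$ denote one-sided limits.

**Definition 1.** A set $G$ of tasks is allocated by an *affine minimizer* if there are constants $\lambda>0$ and $\gamma_b$, for $b\in\{0,1\}^G$, such that for all $x,y$ the restriction of $A(x,y)$ to $G$ minimizes

$$b\cdot x_G+\lambda\,(\mathbf 1-b)\cdot y_G+\gamma_b .$$

A task $j$ is allocated by a *task-independent mechanism* if there is a nondecreasing $\theta:\mathbb R\to\mathbb R$ such that, for all $x,y$, the task goes to player 1 when $x_j<\theta(y_j-)$ and to player 2 when $x_j>\theta(y_j+)$.

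Each rule reads only the bids for its own tasks, so it allocates them independently of all other tasks. As in [5], ties are left open. They lie on finitely many hyperplanes in the first case, and on a monotone curve (the graph of $\theta$ with its jumps filled in) in the second. Independence cannot be extended to ties, as the next example shows.

*Example 1.* Give task 2 to a lowest bidder at the other player's bid. Give task 1 to player 1 if and only if $x_1<\tau(y)$, where $\tau(y)=y_1$ for $y_1<0$ and $\tau(y)=y_1+1$ for $y_1>0$. For $y_1=0$, let $\tau(y)$ be $1$ if $y_2>0$ and $0$ otherwise.

For task 1, pay player 1 the price $\tau(y)$ when he gets it. Pay player 2 the price $\min\{x_1,0\}+\max\{x_1-1,0\}$ when he gets it. Each player receives every task that he values below its price and none that he values above it, so the mechanism is truthful and decisive. It is not an affine minimizer, because $\tau$ is discontinuous. Yet at $x_1=\frac12$, $y_1=0$, where player 2 is indifferent, the owner of task 1 depends on $y_2$.

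We can now state the main theorem of [5].

**Theorem 1.** *For every decisive truthful mechanism for 2 players with real values, the tasks can be partitioned into independently allocated groups. Each group of two or more tasks is allocated by an affine minimizer, and each single task by a task-independent mechanism.*

## 2 Related Work

The model for results of this kind is Roberts' theorem [11] on unrestricted domains, which has simplified proofs by Lavi, Mu'alem and Nisan [9] and by Dobzinski and Nisan [6]. Studying differences of payments is standard in that line of work. Property (2) is the weak monotonicity of [1].

For scheduling, Dobzinski and Sundararajan [7] characterized the two-machine mechanisms with bounded approximation ratio. Kovács and Vidali [8] treated two tasks and any number of players, assuming decisiveness, strong monotonicity and continuous payments. Christodoulou, Koutsoupias and Kovács [2, 3] characterized mechanisms for two players and two tasks with nonnegative values, where further mechanisms appear. Their *relaxed task-independent* mechanisms already account for exceptional behaviour at jumps of the thresholds. That characterization is an ingredient of their proof of the Nisan–Ronen conjecture [4].

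The closest work is [5], which contains the only proof of Theorem 1 for arbitrary $m$ that we know. It first settles two tasks. The payment differences are shown to be strictly increasing, inverse to those of the other player, and semiperiodic, and this leads to Cauchy's functional equation. The two-task mechanisms are then glued together.

We use no result of [5], but several of our ideas come from it:

- Our Lemmas 1 and 2 correspond to its Lemmas 1 and 2 and Corollary 1, adjusted to allow for jumps as in Example 1.
- Grouping the tasks by pairwise interaction comes from its Section 4.
- The proof of its Lemma 3 contains the case $\alpha=0$ of our Lemma 3.

The new observation is that this last comparison holds for all small $\alpha$, and that in this form it forces linearity by itself. The deduction is the classical Archimedean comparison of two ratios. It replaces the chain of Lemmas 3–10 of [5]. Since we work with all tasks from the start, no gluing is needed either.

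## 3 The characterization of decisive mechanisms

Let $e_j$ be the $j$-th unit vector. For an allocation $a$ with $a_j=0$, the marginal payment for task $j$ is

$$f_{a,j}(y)=p(a+e_j,y)-p(a,y).$$

We use one device twice. Consider two tables of payments for player 1, and let $M$ exceed the difference between any two entries of either table. If he bids $-M$ for a task, then in both tables every optimal allocation gives him that task. If he bids $M$, none does. This holds whatever his other bids are, and we say that he *pins* the task.

**Lemma 1.** *If $y_j<y'_j$, then $f_{a,j}(y)\le f_{a,j}(y')$, whatever the other coordinates of $y$ and $y'$ are.*

*Proof.* Otherwise choose $x_j$ with $f_{a,j}(y')<x_j<f_{a,j}(y)$, and pin all other tasks as in $a$. By (1), $A(x,y)=a+e_j$ and $A(x,y')=a$. Then (2) gives $y'_j\le y_j$, a contradiction. □

Thus a marginal payment depends only on $y_j$, except at jumps. Taking limits from the right removes the exception and gives a formula for all the payments.

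**Lemma 2.** *There are nondecreasing functions $\varphi_j:\mathbb R\to\mathbb R$ with $\varphi_j(0)=0$, and constants $\gamma(a)$, such that*

$$\bar p(a,y):=\lim_{\epsilon\downarrow0}p(a,y+\epsilon\mathbf 1)=\sum_j a_j\varphi_j(y_j)-\gamma(a). \tag{3}$$

*Moreover, whenever $a_j=0$,*

$$\varphi_j(y_j-)\ \le\ f_{a,j}(y)+\gamma(a+e_j)-\gamma(a)\ \le\ \varphi_j(y_j). \tag{4}$$

*Proof.* Let $g_{a,j}(t)=\inf\{f_{a,j}(z):z_j>t\}$, a nondecreasing function of one variable. By Lemma 1 it is finite, and

$$g_{a,j}(y_j-)\le f_{a,j}(y)\le g_{a,j}(y_j),\qquad \lim_{\epsilon\downarrow0}f_{a,j}(y+\epsilon\mathbf 1)=g_{a,j}(y_j).$$

Put $\varphi_j=g_{0,j}-g_{0,j}(0)$.

Build $a$ from $0$ by adding its tasks one at a time, in any order. This writes $p(a,y)$ as a sum of marginal payments. So $\bar p(a,y)$ exists and is a sum of terms $g_{b,j}(y_j)$, one for each task $j$ of $a$. If $j$ is added first, its term is $\varphi_j(y_j)$ plus a constant.

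Hence $\bar p(a,y)-\sum_\ell a_\ell\varphi_\ell(y_\ell)$ does not depend on $y_j$ when $a_j=1$, and it clearly does not when $a_j=0$. It is therefore a constant, which proves (3). Finally,

$$g_{a,j}(y_j)=\bar p(a+e_j,y)-\bar p(a,y)=\varphi_j(y_j)-\gamma(a+e_j)+\gamma(a),$$

so the bounds on $f_{a,j}$ above are exactly (4). □

The groups can be read off from $\gamma$. Write it as a multilinear polynomial in $a_1,\dots,a_m$. Call two distinct tasks $i,j$ *linked* if $a_i$ and $a_j$ occur together in a monomial with nonzero coefficient. The *groups* are the connected components of this relation. Each monomial involves only one group, so

$$\gamma(a)=\sum_G\gamma_G(a_G). \tag{5}$$

It remains to understand $\varphi_i$ and $\varphi_j$ for linked tasks. The next lemma is the key step.

**Lemma 3.** *Let $i$ and $j$ be linked. There is a constant $c\ne0$ with the following property. For any $s,t\in\mathbb R$ and $h,k>0$, put*

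$$\alpha=\varphi_i(s+h)-\varphi_i(s),\qquad \beta=\varphi_j(t+k)-\varphi_j(t).$$

*If $\alpha<\min\{\beta,|c|\}$, then $h\le k$.*

*Proof.* The coefficient of $a_ia_j$ in $\gamma$ is a nonzero multilinear polynomial in the other variables. Fix $0/1$ values of these variables at which it is nonzero, and call its value $-c$.

Take bids $y,y'$ that agree outside $\{i,j\}$ and have $y_i=s$, $y'_i=s+h$. Let $(y_j,y'_j)$ be $(t,t+k)$ if $c<0$, and $(t+k,t)$ if $c>0$. In the tables $\bar p(\cdot,y)$ and $\bar p(\cdot,y')$, pin the other tasks to the fixed values. By (3), the utility $\bar p(a,y)-a\cdot x$ is then, up to an additive constant,

$$u\,a_i+v\,a_j+c\,a_ia_j,\qquad u=\varphi_i(y_i)-x_i-d_i,\quad v=\varphi_j(y_j)-x_j-d_j,$$

where $d_i,d_j$ are constants. The same formula holds for $y'$.

Choose $\delta>0$ with $\delta+\alpha<\min\{\beta,|c|\}$. Choose $x_i,x_j$ so that, at $y$, the pair $(u,v)$ is $(\delta,0)$ if $c<0$ and $(\delta-c,0)$ if $c>0$. The utilities of the four choices of $(a_i,a_j)$ are as follows. Since $\alpha\ge0$, the starred entry is the unique maximum of its row.

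| case | bid | $00$ | $10$ | $01$ | $11$ |
|---|---|---|---|---|---|
| $c<0$ | $y$ | $0$ | $\delta\ \star$ | $0$ | $\delta+c$ |
| $c<0$ | $y'$ | $0$ | $\delta+\alpha$ | $\beta\ \star$ | $\delta+\alpha+\beta+c$ |
| $c>0$ | $y$ | $0$ | $\delta-c$ | $0$ | $\delta\ \star$ |
| $c>0$ | $y'$ | $0\ \star$ | $\delta+\alpha-c$ | $-\beta$ | $\delta+\alpha-\beta$ |

A unique maximizer survives a small change of the payments. So for small $\epsilon>0$, the mechanism chooses the starred allocations on the inputs $(x,y+\epsilon\mathbf 1)$ and $(x,y'+\epsilon\mathbf 1)$. For both signs of $c$, inequality (2) for these two inputs reads $k-h\ge0$. □

**Lemma 4.** *If $i$ and $j$ are linked, then $\varphi_i$ and $\varphi_j$ are linear with the same slope.*

*Proof.* Let $\varphi_i$ increase by $P$ over an interval of length $H>0$, and let $\varphi_j$ increase by $Q$ over an interval of length $K>0$. Suppose that $P/H<Q/K$. Then $Q>0$, and there are positive integers $n,n'$ with

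$$\frac PQ<\frac n{n'}<\frac HK .$$

Multiplying both by a large integer, we may also assume $P/n<|c|$.

Cut the first interval into $n$ equal pieces and the second into $n'$ equal pieces. On some piece of the first, $\varphi_i$ increases by $\alpha\le P/n$. On some piece of the second, $\varphi_j$ increases by $\beta\ge Q/n'>P/n$. Thus $\alpha<\min\{\beta,|c|\}$, although the lengths of the pieces satisfy $H/n>K/n'$. This contradicts Lemma 3.

Exchanging $i$ and $j$ rules out $P/H>Q/K$. So every difference quotient of $\varphi_i$ equals every difference quotient of $\varphi_j$, and both functions vanish at $0$. □

*Proof of Theorem 1.* Let $G$ be a group with at least two tasks. It is connected, so Lemma 4 gives a single $\lambda\ge0$ with $\varphi_j(t)=\lambda t$ for all $j\in G$. For these tasks both bounds in (4) are equalities, at every $y$. Together with (5), this says that

$$p(a,y)-\lambda\,a_G\cdot y_G+\gamma_G(a_G)$$

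does not change when a task of $G$ is added to $a$. Hence it does not depend on $a_G$.

By (1), $A(x,y)$ is optimal among the allocations that agree with it outside $G$. Its restriction to $G$ therefore maximizes $\lambda\,b\cdot y_G-\gamma_G(b)-b\cdot x_G$. Equivalently, it minimizes

$$b\cdot x_G+\lambda\,(\mathbf 1-b)\cdot y_G+\gamma_G(b).$$

If $\lambda$ were $0$, large values of $x_G$ would force $b=0$ for every $y$, and player 2 would not be decisive. So $\lambda>0$, and $G$ is allocated by an affine minimizer.

Now let $\{j\}$ be a group. By (5), the difference $d=\gamma(a+e_j)-\gamma(a)$ does not depend on $a$. With $\theta=\varphi_j-d$, inequality (4) gives

$$\theta(y_j-)\le f_{a,j}(y)\le\theta(y_j+)\qquad\text{for all } a \text{ with } a_j=0 .$$

If $x_j<\theta(y_j-)$, adding task $j$ to any allocation that lacks it strictly increases the utility of player 1, so he receives it by (1). If $x_j>\theta(y_j+)$, removing the task strictly increases his utility, so he does not receive it. □

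## 4 The case of three allocations

For two tasks, [5] states the characterization under a weaker hypothesis. The same proof covers it.

**Theorem 2.** *Consider a truthful mechanism for 2 players and 2 tasks with real values. Suppose that each player can obtain each of three given allocations, whatever the other one bids. Then the mechanism is task-independent or an affine minimizer, where the constant $\gamma_b$ of the fourth allocation may be $+\infty$.*

*Proof.* Replacing $(x_j,y_j,a_j)$ by $(-x_j,-y_j,1-a_j)$ for a task $j$ changes each player's cost by an amount that does not depend on the allocation. It preserves truthfulness and both classes of mechanisms. So we may assume that the fourth allocation is $11$.

Call $y$ *full* if player 1 can obtain $11$ against $y$. For other $y$, put $p(11,y)=-\infty$, so that (1) still holds.

If $y$ is full and $y'_1>y_1$, then $y'$ is full. Otherwise, take $x_1<p(11,y)-p(01,y)$ and $x_2$ sufficiently negative. Then $A(x,y)=11$ and $A(x,y')=01$, contradicting (2). By symmetry, $y'_2>y_2$ also makes $y'$ full. Any $z$ can be reached from $y$ by two such steps, through $(y_1+1,z_2-1)$. Hence either all bids are full or none is.

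If all are full, player 1 is decisive and Section 3 applies. The decisiveness of player 2 was used there only to exclude $\lambda=0$, and three allocations suffice for that.

If none is full, Lemmas 1 and 2 hold for the allocations $00,10,01$ with the same proofs, since tasks are then pinned only to player 2. Lemma 3 holds with $c=-\infty$: use the first two rows of its table and delete the last column. Lemma 4 and the first part of the proof of Theorem 1 then give an affine minimizer with $\gamma_{11}=+\infty$. □

## 5 Concluding remarks

The proof needs little from player 2. It uses his Monotonicity Property throughout, and his decisiveness only to show that $\lambda>0$. So if only player 1 is decisive, Theorem 1 still holds with $\lambda\ge0$.

The freedom of player 1 to bid negative values is essential. We use it to pin tasks and to choose $(u,v)$ in Lemma 3. Without it, the relaxed affine minimizers of [2] appear, whose boundaries need not be linear.
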